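\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Rigid Flat Points of Isometric Immersions\\ in Arbitrary Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct flat points of submanifolds of Euclidean space which survive every $C^\infty$-small isometric deformation. They exist in all dimensions $n\ge3$ and in every codimension. Hence no bound on the codimension makes the free isometric immersions dense among all smooth ones. For $n\ge4$ we obtain embeddings which cannot be bent into their mirror images, again in every codimension. We also find smooth isometric embeddings of analytic tori, in every large codimension, which are not limits of analytic ones.
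\end{abstract}

\section{Introduction}

The theory of smooth isometric immersions, founded by Nash \cite{Nash} and developed in \cite{GR}, \cite{PDR} and \cite{Gu1,Gu2}, is largely a theory of \emph{free} maps, those whose first and second partial derivatives are linearly independent at each point. Let $M$ be a closed $n$-manifold. The operator $\cD$ sending $f:M\to\R^q$ to the induced metric $\ip{df}{df}$ is open at every free map. A free isometric immersion of an analytic metric is a limit of analytic isometric immersions (\cite{Nash2}, \cite{GJ}, \cite{PDR}). Moreover, free isometric embeddings exist as soon as $q\ge\max\{n(n+5)/2,\ n(n+3)/2+5\}$, see \cite{Gu2}.

Much less is known about an arbitrary isometric immersion. The standard ways of making it free either enlarge the ambient space or lose control of the higher derivatives (\cite{GR}, \cite{PDR}, \cite{Gr22}). Similarly, two isometric immersions into $\R^q$ are always joined by the bending $(\cos t\,f_0,\sin t\,f_1)$, but this takes place in $\R^{2q}$. Openness of $\cD$ is known at certain generic non-free maps \cite{DeLeo}. There remains the problem whether freedom can be dispensed with once $q$ is large compared with $n$. Is every smooth isometric immersion then a $C^\infty$-limit of free ones, and of analytic ones if the metric is analytic? Is the space of smooth isometric immersions connected? We refer to \cite[Section 3.1]{PDR} and \cite{Gr17} for the background to these questions.

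We show that all three have a negative answer, \emph{however large $q$ is}. This holds for $n\ge3$ in the case of free approximation (Theorem \ref{thmFree}), and for $n\ge4$ in the other two cases (Theorems \ref{thmMirror} and \ref{thmAnalytic}). The obstruction is a flat point, that is, a zero of the second fundamental form. For surfaces in $\R^3$, the persistence of flat points under bending goes back to Hopf and Schilt \cite{HS} and Efimov \cite{Ef}. To our knowledge, no such phenomenon was known in arbitrarily large codimension, where the equations are highly underdetermined.

The obstruction is of second order and uses the positivity of the Euclidean metric. We take the leading form of the flat point to be harmonic of high degree. An integral identity then forces the top term of any perturbation of lower degree to vary slowly on the unit sphere. The linearized Gauss equation, on the other hand, forces it to oscillate rapidly if the harmonic form is chosen at random. This is carried out in sections \ref{secGauss} and \ref{secRigid}. The results for $n\ge4$ are obtained by placing such flat points along lines.

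\section{The Gauss equation at a flat point}
\label{secGauss}

All maps are smooth, and convergence is in the $C^\infty$-topology unless we say otherwise. A \emph{form} is a homogeneous polynomial map. A function \emph{vanishes to order} $k$ at a point if its derivatives of order $<k$ are zero there. For a symmetric $2$-tensor $\Phi$ on an open subset of $\R^n$ with values in $\R^c$, and for a map $u$ to $\R^c$, put
$$
G(\Phi)_{ijkl}=\ip{\Phi_{ik}}{\Phi_{jl}}-\ip{\Phi_{il}}{\Phi_{jk}},\qquad R(u)=G(D^2u).
$$
If $\II$ is the second fundamental form of an immersion, the Gauss equation says that $G(\II)$ is the curvature tensor of the induced metric.

\begin{definition}
Let $P:\R^n\to\R^c$ be a form of degree $m\ge3$. A \emph{completion} of $P$ is a polynomial map $\xi:\R^n\to\R^c$, with terms of degrees $2,\dots,m-1$ only, such that $R(P+\xi)-R(P)$ is constant. We call $P$ \emph{rigid} if its only completion is zero.

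An immersion $M^n\to\R^{n+c}$ has a \emph{flat point of type} $P$ at $o$ if
$\II=D^2P+O(|x|^{m-1})$ in some coordinates centred at $o$ and some orthonormal normal frame.
\end{definition}

If $\xi$ is a completion, then so is $\xi^\rho(x)=\rho^{-m}\xi(\rho x)$ for every $\rho>0$.

\begin{lemma}
\label{lemBasic}
\begin{enumerate}
\item The rigid forms are open among the forms of degree $m$.
\item If $P$ is rigid and $\pi$ is a linear surjection, then $P\circ\pi$ is rigid.
\item The components of a rigid form are linearly independent.
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}
\item Suppose that $P_\nu\to P$ have non-zero completions. After rescaling, these have norm one in the space of polynomials of degree $<m$. A subsequence converges to a non-zero completion of $P$.
\item Let $\xi$ be a completion of $P\circ\pi$. For each linear right inverse $\sigma$ of $\pi$, the map $\xi\circ\sigma$ is a completion of $P$, hence zero. The images of the maps $\sigma$ cover the complement of $\ker\pi$.
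\item If $\ip{a}{P}=0$, then $x_1^2a$ is a completion.\qedhere
\end{enumerate}
\end{proof}

The link with isometric immersions is the following compactness argument.

\begin{lemma}
\label{lemPersist}
Let $P:\R^n\to\R^c$ be rigid of degree $m$. Let $\Phi_\nu$ be $\R^c$-valued symmetric $2$-tensors which converge near $0$ to $\Phi=D^2P+O(|x|^{m-1})$. Suppose that, with $C$ independent of $\nu$,
\begin{enumerate}
\item $|\partial_i(\Phi_\nu)_{jk}-\partial_j(\Phi_\nu)_{ik}|\le C|\Phi_\nu|$ on a fixed neighbourhood of $0$,
\item $|D^lG(\Phi_\nu)(0)|\le C|G(\Phi_\nu)(0)|$ for $0<l<2m-4$.
\end{enumerate}
Then $\Phi_\nu$ vanishes to order $m-2$ at $0$ for all large $\nu$.
\end{lemma}
\begin{proof}
The numbers
$$
\rho_\nu=\max_{0\le l<m-2}|D^l\Phi_\nu(0)|^{1/(m-2-l)}
$$
tend to zero. Suppose that they are positive along a subsequence, and put $\Psi_\nu(x)=\rho_\nu^{2-m}\Phi_\nu(\rho_\nu x)$. By Taylor's formula, a further subsequence converges on compact sets to a polynomial tensor $\Psi$, where $\Psi-D^2P$ is non-zero and of degree $<m-2$.

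The first hypothesis gives $|\partial_i(\Psi_\nu)_{jk}-\partial_j(\Psi_\nu)_{ik}|\le C\rho_\nu|\Psi_\nu|$. So $D\Psi$ is totally symmetric, and $\Psi=D^2(P+\xi)$ for some $\xi\ne0$ with terms of degrees $2,\dots,m-1$. Since $|G(\Phi_\nu)(0)|=O(\rho_\nu^{2m-4})$, the second hypothesis gives
$$
D^lG(\Psi_\nu)(0)=\rho_\nu^{\,l+4-2m}D^lG(\Phi_\nu)(0)=O(\rho_\nu^{\,l})\qquad(0<l<2m-4).
$$
Thus $R(P+\xi)$ has no terms in these degrees. Its part of degree $2m-4$ is $R(P)$, so $\xi$ is a completion. This is a contradiction.
\end{proof}

If $f_\nu\to f$ are immersions, we can choose convergent orthonormal normal frames near a given point. The second fundamental forms then satisfy the first hypothesis, by the Codazzi equation. The second hypothesis concerns only the induced metrics. It holds if their curvature vanishes to order $2m-4$ at the point, and in particular if $f$ has a flat point of type $P$ there and $\cD(f_\nu)=\cD(f)$.

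\section{The rigidity theorem}
\label{secRigid}

In this section we work on $\R^3$ and fix $c\ge1$. Constants may depend on $c$, but not on the degree $m$. Let $S$ be the unit sphere, $\|\cdot\|$ the $L^2$-norm for its invariant probability measure, and $\cH_m$ the space of real harmonic forms of degree $m$. We use the rotation fields
$$
L_1=x_3\partial_1-x_1\partial_3,\qquad L_2=x_3\partial_2-x_2\partial_3,\qquad L_3=x_1\partial_2-x_2\partial_1.
$$
For a form $\varphi$ of degree $s$, the expansion in spherical harmonics gives
\begin{equation}
\label{eqBern}
\sum_i\|L_i\varphi\|^2=\|\nabla_S\varphi\|^2\le s(s+1)\|\varphi\|^2,
\end{equation}
with equality exactly if $\varphi$ is harmonic. In particular $\|D\varphi\|\le2s\|\varphi\|$.

For a word $I$ in the letters $1,2,3$, let $L^I$ be the corresponding product, and put
$$
J_K\varphi=\big(m^{-|I|}L^I\varphi\big)_{|I|\le K}.
$$
Let $V\cong\R^{5c}$ be the space of $c$-tuples of trace-free symmetric $3\times3$ matrices. To $h\in\cH_m^c$ we associate the function $W=m^{-2}D^2h:S\to V$.

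\begin{lemma}
\label{lemRandom}
Let $K=10c+30$. For every large $m$ there is $h\in\cH_m^c$ such that
$$
|J_KW(x)|\le m^{1/10},\qquad |J_K\ip{A}{W}(x)|\ge m^{-1/10}|A|
$$
for all $x\in S$ and all $A\in V$.
\end{lemma}
\begin{proof}
Choose $h$ according to the standard Gaussian measure for the norm $\|h\|_*^2=(2m+1)\|h\|^2$, so that $\mathbb E\|h\|^2=c$. Put $T=m^{1/10}$.

By rotation invariance, $\mathbb E|J_{K+1}W(x)|^2$ does not depend on $x$, and by (\ref{eqBern}) it is bounded independently of $m$. Each component of $J_{K+1}W$ is a polynomial of degree at most $m$. By Bernstein's inequality on great circles, its supremum is at most twice its maximum on a $1/(2m)$-net, which needs $O(m^2)$ points. The Gaussian tail estimate shows that
\begin{equation}
\label{eqSup}
\sup_S|J_{K+1}W|\le T
\end{equation}
with probability tending to one.

For $|A|=1$ consider the Gaussian vector $Z(x,A)=J_K\ip{A}{W}(x)$. We claim that for large $m$ its covariance has at least $K$ eigenvalues bounded away from zero, uniformly in $m$, $x$ and $A$. We may assume that $x=(0,0,1)$ and that the first component of $A$ satisfies $|A_1|\ge c^{-1/2}$. Put $\zeta(\theta)=(i\cos\theta,i\sin\theta,1)$. To a complex trigonometric polynomial $a$ of degree at most $K-2$ associate the harmonic form
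$$
h_a(x)=\frac1{2\pi}\int_0^{2\pi}(\zeta(\theta)\cdot x)^m\,a(\theta)\,d\theta .
$$
For $a=e^{ik\theta}$ this is the classical integral for the associated Legendre functions. These forms are mutually orthogonal, with
$$
\|h_a\|_*^2=\frac{m!^2}{(m+k)!\,(m-k)!}\le1.
$$
Hence $\|h_a\|_*\le\|a\|_{L^2}$ for all $a$. Evaluate the complexification of the linear map $h\mapsto Z(x,A)$ at $(h_a,0,\dots,0)$. As $m\to\infty$, its component for $L^I=L_1^jL_2^k$ tends to
$$
\frac1{2\pi}\int_0^{2\pi}(i\cos\theta)^j(i\sin\theta)^k\,A_1(\zeta,\zeta)\,a\;d\theta,
$$
uniformly for bounded $a$ and $A_1$. If these integrals vanish for all $j+k\le K$, then $A_1(\zeta,\zeta)\,a=0$, as this product has degree at most $K$. A quadratic form vanishing on all $\zeta(\theta)$ is a multiple of $|x|^2$, whereas $A_1$ is trace-free and non-zero. So $a=0$. By compactness, $|Z(x,A)|\ge\kappa\|a\|_{L^2}\ge\kappa\|h_a\|_*$ for large $m$, with a uniform $\kappa>0$. The polynomials $a$ form a space of dimension $2K-3\ge K$, and the claim follows from the min-max principle.

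Consequently, $|Z(x,A)|\le3/T$ has probability $O(T^{-K})=O(m^{-c-3})$. Take a net of mesh $1/(mT^2)$ in $S$ and a net of mesh $1/T^2$ in the unit sphere of $V$. Their product has $O(m^2T^{4+10c})=o(m^{c+3})$ points, so $|Z|>3/T$ on all of it with probability tending to one. Under (\ref{eqSup}), the map $Z$ is $mT$-Lipschitz in $x$ and $T$-Lipschitz in $A$. Therefore $|Z|\ge1/T$ everywhere.
\end{proof}

Next we consider the scalar part of the Gauss equation,
$$
\sigma(u):=\sum_{i,j}R(u)_{ijij}=|\Delta u|^2-|D^2u|^2 .
$$

\begin{lemma}
\label{lemSlow}
Let $\eta:\R^3\to\R^c$ be a non-zero form of degree $s\ge2$ with $\int_S\sigma(\eta)=0$. Then the trace-free part $H$ of $D^2\eta$ is non-zero, and $\|L_iH\|\le C\sqrt s\,\|H\|$ with an absolute constant $C$.
\end{lemma}
\begin{proof}
The function $\sigma(\eta)$ is the divergence of $\ip{\Delta\eta}{\nabla\eta}-\frac12\nabla|\nabla\eta|^2$, and its integral over the unit ball vanishes by homogeneity. On $S$ we have $\Delta\eta=s(s+1)\eta+\Delta_S\eta$ and $|\nabla\eta|^2=s^2|\eta|^2+|\nabla_S\eta|^2$. Hence
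$$
0=\int_S\Big(s\ip{\Delta\eta}{\eta}-(s-1)|\nabla\eta|^2\Big)=2s^2\|\eta\|^2-(2s-1)\|\nabla_S\eta\|^2,
$$
so that $\|L_i\eta\|\le\sqrt{2s}\,\|\eta\|$. The hypothesis also gives $\|H\|^2=\frac23\|D^2\eta\|^2$, and Euler's relation gives $\|D^2\eta\|\ge s(s-1)\|\eta\|$. Finally, the entries of $L_iD^2\eta-D^2L_i\eta$ are fixed linear combinations of those of $D^2\eta$. Using (\ref{eqBern}), we find
$$
\|L_iH\|\le\|L_iD^2\eta\|\le4s^2\|L_i\eta\|+C'\|D^2\eta\|\le C\sqrt s\,\|H\|.
$$
\end{proof}

\begin{theorem}
\label{thmRigid}
For every $c\ge1$ and every sufficiently large $m$, there is a rigid harmonic form $h:\R^3\to\R^c$ of degree $m$. Consequently, rigid forms $\R^n\to\R^c$ of degree $m$ exist for all $n\ge3$.
\end{theorem}
\begin{proof}
Take $h$ from Lemma \ref{lemRandom}. Suppose that $\xi\neq0$ is a completion. Let $\eta$ be its homogeneous part of highest degree $s$, where $2\le s<m$, and let $H$ be the trace-free part of $D^2\eta$. The part of degree $m+s-4$ in $R(h+\xi)-R(h)$ is the term bilinear in $h$ and $\eta$, so this term vanishes. Contracting it and using $\Delta h=0$, we get
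\begin{equation}
\label{eqLin}
\ip{H}{W}=0\quad\text{on }S.
\end{equation}

If $s=2$, then $H$ is constant, hence zero by Lemma \ref{lemRandom}. Thus $\eta=\frac12|x|^2a$ with $a\in\R^c$. The $1212$-component of the bilinear term is $\ip{a}{h_{11}+h_{22}}=-\ip{a}{h_{33}}$, where subscripts denote derivatives. It vanishes in every orthonormal frame, so $\ip{a}{D^2h}=0$. Lemma \ref{lemRandom} gives $a=0$, a contradiction.

Now let $s\ge3$. The polynomial
$$
\sigma(h+\xi)-\sigma(h)=\sigma(\xi)-2\ip{D^2h}{D^2\xi}
$$
is constant. The entries of $D^2h$ are harmonic of degree $m-2$, while those of $D^2\xi$ have smaller degree. So the last term has mean zero on each sphere $|x|=r$, and the mean of $\sigma(\xi)$ is independent of $r$. The coefficient of $r^{2s-4}$ yields $\int_S\sigma(\eta)=0$. By Lemma \ref{lemSlow} and (\ref{eqBern}), we have $H\ne0$ and
$$
m^{-|I|}\|L^IH\|\le Cm^{-1/2}\|H\|\qquad(1\le|I|\le K).
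$$
Apply $m^{-|I|}L^I$ to (\ref{eqLin}) for all $|I|\le K$, and isolate the terms in which $H$ is not differentiated. Lemma \ref{lemRandom} with $A=H(x)$ gives
$$
m^{-1/10}|H(x)|\le Cm^{1/10}\sum_{1\le|I|\le K}m^{-|I|}|L^IH(x)|\qquad(x\in S).
$$
Taking $L^2$-norms, we obtain $\|H\|\le Cm^{-3/10}\|H\|$, which is impossible for large $m$. The last assertion follows from Lemma \ref{lemBasic}.
\end{proof}

\section{Applications}

Let $M$ be a closed $n$-manifold and $q=n+c>n$. An embedding $M\to\R^q$ is, near a point $o$, the graph of a map $u=O(|x|^2)$. Replace $u$ by $u+\chi(x/r)(P-u)$, where $\chi$ is a cut-off function equal to one near $0$ and $r$ is small. This $C^1$-small change produces a flat point of any prescribed type $P$.

\begin{theorem}
\label{thmFree}
Let $q>n\ge3$. Every embedding $M\to\R^q$ is a $C^1$-limit of embeddings $f$ with the following properties.
\begin{enumerate}
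\item There are a point $o\in M$ and a $C^\infty$-neighbourhood of $f$ in which every immersion inducing the metric $\cD(f)$ has $\II(o)=0$. In particular, $f$ is not a limit of free isometric immersions.
\item The operator $\cD$ is not open at $f$.
\end{enumerate}
\end{theorem}
\begin{proof}
Give $f$ a flat point at $o$ whose type is rigid, of degree $m$. The first statement follows from Lemma \ref{lemPersist}.

For the second, let $k$ be a symmetric tensor equal to $x_1^2\,dx_2^2$ near $o$, and put $g_\varepsilon=\cD(f)+\varepsilon k$. The curvature of $g_\varepsilon$ at $o$ is $\varepsilon$ times a non-zero tensor, and its derivatives of order $<2m-4$ at $o$ are $O(\varepsilon)$. If $\cD$ were open at $f$, there would be $f_\nu\to f$ inducing $g_{\varepsilon_\nu}$ with $0\ne\varepsilon_\nu\to0$. Lemma \ref{lemPersist} gives $\II_\nu(o)=0$ for large $\nu$, contrary to the Gauss equation.
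\end{proof}

During a long bending, the type of a flat point might change and cease to be rigid. To prevent this, we call a form $P:\R^n\to\R^c$ \emph{isolated} if every nearby form $P'$ of the same degree with $R(P')=R(P)$ lies in the orbit $O(c)P$. We shall need the algebraic fact behind Calabi's rigidity of minimal two-spheres of constant curvature (\cite{Ca}, \cite{dCW}).

\begin{lemma}
\label{lemCalabi}
If $h,h'\in\cH_m^c$ and $|h|^2=|h'|^2$, then $h'\in O(c)h$.
\end{lemma}
\begin{proof}
It suffices to show that multiplication maps $\mathrm{Sym}^2\cH_m$ injectively to the forms of degree $2m$, for then the coefficient vectors of $h$ and $h'$ have the same Gram matrix. Both spaces have dimension $(2m+1)(m+1)$, so we prove surjectivity. The image, restricted to $S$, is invariant under rotations and hence under $\Delta_S$. It contains $|x_1+ix_2|^{2m}=w^m$, where $w=1-x_3^2$. As $\Delta_Sw^j=4j^2w^{j-1}-2j(2j+1)w^j$, it contains all $w^j$ with $j\le m$. Therefore it contains $x_3^{2m}$, whose rotations span the forms of degree $2m$.
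\end{proof}

The next lemma deduces rigidity at the origin from rigidity of the transversal slices along a union of lines. Such a passage from slices to the whole germ is used for Lagrangian singularities in \cite{SvS}.

\begin{lemma}
\label{lemTrap}
For all $n\ge4$ and $c\ge1$ there is a rigid and isolated form $\R^n\to\R^c$.
\end{lemma}
\begin{proof}
First let $n=4$, with coordinates $x_0,\dots,x_3$. Take $h$ of degree $m$ from Theorem \ref{thmRigid} and put
$$
P=h(y_1,y_2,y_3),\qquad y_i=x_i^2-x_0^2 .
$$
The set $y=0$ consists of eight lines. At each of its points $p\ne0$ the differential $dy_p$ is surjective, and the leading form of $P$ is the rigid form $h\circ dy_p$.

Let $F_\nu\to P$ be polynomials with terms of degrees $2,\dots,2m$, such that each $R(F_\nu)-R(P)$ is constant. Apply Lemma \ref{lemPersist} to $D^2F_\nu$ at $2m$ non-zero points on each line. For large $\nu$, the derivatives of $F_\nu$ of orders $2,\dots,m-1$ vanish at these points, and hence on the lines. The same is true for each homogeneous part $F$ of $F_\nu$. By Euler's relation, $F$ vanishes to order $m$ along the lines.

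Write $F=\sum_\epsilon x^\epsilon F_\epsilon(x_0,y)$, where $x^\epsilon$ runs through the square-free monomials in $x_1,x_2,x_3$. Sign changes of these variables permute the lines, so each summand vanishes to order $m$ along them. Near $(1,1,1,1)$ the functions $x_0,y$ are coordinates and $x^\epsilon\ne0$. Thus the components of $F_\epsilon$ lie in the ideal $(y_1,y_2,y_3)^m$. Comparing degrees, we conclude that
\begin{equation}
\label{eqComposite}
F_\nu=h'(y)\quad\text{for some form $h'$ of degree $m$.}
\end{equation}
For a completion $\xi$ of $P$ we can take $F_\nu=P+\xi^{\rho_\nu}$ with $\rho_\nu\to\infty$. Then (\ref{eqComposite}) gives $\xi=0$, so $P$ is rigid.

To see that $P$ is isolated, it remains to show that $R(h'(y))=R(h(y))$ implies $h'\in O(c)h$. Regard $h$ and $h'$ as functions of $X_i=x_i^2$, $0\le i\le3$. They are invariant under translation along $(1,1,1,1)$. From now on $\partial_i$ and the subscripts of $h$ refer to the variables $X_i$, so that
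$$
\frac{\partial^2P}{\partial x_i\partial x_j}=4x_ix_jh_{ij}+2\delta_{ij}h_i .
$$
Put $E_{ij}=\ip{h'_i}{h'_j}-\ip{h_i}{h_j}$ and
$$
\Gamma_{ij,k}=\ip{h'_{ij}}{h'_k}-\ip{h_{ij}}{h_k}=\tfrac12(\partial_iE_{jk}+\partial_jE_{ik}-\partial_kE_{ij}).
$$
For distinct $i,j,k$, equality of the components $R_{ijik}$ and $R_{ijij}$ reads
$$
2X_i\,r+\Gamma_{jk,i}=0,\qquad 4X_iX_j\,r'+2X_i\Gamma_{ii,j}+2X_j\Gamma_{jj,i}+E_{ij}=0,
$$
where $r$ and $r'$, like $E$ and $\Gamma$, are translation invariant polynomials. Translating the two identities shows that $r=r'=\Gamma_{jk,i}=0$.

It follows that $\partial_kE_{ij}=\Gamma_{ik,j}+\Gamma_{jk,i}=0$, so $E_{ij}$ is a constant multiple of $(X_i-X_j)^{2m-2}$. Translation invariance also gives $E_{ii}=-\sum_{j\ne i}E_{ij}$, whence
$$
\Gamma_{ii,j}=\partial_iE_{ij}+\tfrac12\partial_jE_{ij}=\tfrac12\partial_iE_{ij}.
$$
By Euler's relation the second identity becomes $(2m-1)E_{ij}=0$. Thus $E=0$, which implies $|h'|=|h|$ and $|\nabla h'|=|\nabla h|$ as functions of $y$. So $h'$ gives equality in (\ref{eqBern}) and is harmonic. Now Lemma \ref{lemCalabi} applies.

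For $n>4$ we regard $P$ as a form in $x_0,\dots,x_{n-1}$. It is rigid by Lemma \ref{lemBasic}. Its germ at each basis vector $e_k$ with $k\ge4$ is a translate of $P$. By Lemma \ref{lemPersist} and Euler's relation, a nearby form $P'$ with $R(P')=R(P)$ vanishes to order $2m$ at $e_k$. Having degree $2m$, it is independent of $x_k$, and we are back in the case $n=4$.
\end{proof}

\begin{theorem}
\label{thmMirror}
Let $q>n\ge4$. Every embedding $M\to\R^q$ is a $C^1$-limit of embeddings $f$ with the following property. The space of smooth isometric immersions $(M,\cD(f))\to\R^q$ has an open and closed subset $\cZ$ which contains no free map and retracts onto the orbit $O(q)f\cong O(q)$. In particular, this space is disconnected, and $f$ can be bent neither into its mirror image nor into a free map.
\end{theorem}
\begin{proof}
Give $f$ a flat point at $o$ of rigid and isolated type $P$, of degree $\ell$. Let $\cZ$ consist of the isometric immersions $f'$ for which there is $A\in O(q)$ with
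$$
df'(o)=A\,df(o),\qquad \II'=A\,\II+O(|x|^{\ell-1}),
$$
where the second fundamental forms are viewed as $\R^q$-valued. Such an $f'$ has a flat point of type $P$, so it is not free. The set $\cZ$ is closed because $O(q)$ is compact. By Lemma \ref{lemBasic}, the image of $df(o)$ and the values of $D^2P$ span $\R^q$. Hence $A$ is unique and continuous in $f'$, and $f'\mapsto Af$ is a retraction onto the orbit.

Let $f''$ be an isometric immersion close to some $f'\in\cZ$. By Lemma \ref{lemPersist}, its second fundamental form vanishes to order $\ell-2$ at $o$. By the Codazzi equation its leading term, in a nearby normal frame, is $D^2P''$ for a form $P''$ close to $P$. The Gauss equation gives $R(P'')=R(P)$. Thus $P''\in O(c)P$ and $f''\in\cZ$, so $\cZ$ is open. Finally, $\det A$ distinguishes $f$ from its mirror image.
\end{proof}

For $q>2n$ any two immersions of $M$ are regularly homotopic, so this obstruction is not a topological one.

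\section{Analytic approximation}

Flat points along an arc force that arc to stay straight. This is incompatible with analyticity if the arc is part of a closed analytic curve.

\begin{theorem}
\label{thmAnalytic}
For $n\ge4$ and every $q\ge q_0(n)$ there are a real analytic metric on the torus $\T^n$ and a smooth isometric embedding into $\R^q$ which is not a $C^\infty$-limit of real analytic isometric immersions.
\end{theorem}

The work lies in making the metric analytic. Write $(t,x_1,\dots,x_{n-1})$ for the coordinates on $\T^n=(\R/2\pi\mathbb Z)^n$, and let $\Sigma$ be the circle $x=0$. Give $x_i$ and $dx_i$ weight one, and $t$ and $dt$ weight zero. Let $\cT_k^w$ be the $C^\infty(\T^n)$-module of symmetric covariant $k$-tensors of weight at least $w$ along $\Sigma$. It is generated by finitely many products of $\sin x_i$, $1-\cos x_i$, $dx_i$ and $dt$. The flat derivative $D$ does not lower weights.

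Fix such generators $\mu_b$ of $\cT_0^m$ and $\tau_a$ of $\cT_2^{2m}$. We call $f:\T^n\to\R^q$ \emph{free of weight} $m$ if the image of
$$
(\cT_0^m)^q\ni\xi\longmapsto\big(\ip{\xi}{df},\ip{\xi}{D^2f}\big)
$$
contains $\cT_1^{2m}\oplus\cT_2^{2m}$. This condition is local, and away from $\Sigma$ it is ordinary freedom. G\"unther's method \cite{Gu1} adapts to it as follows.

\begin{lemma}
\label{lemGunther}
Let $f$ be free of weight $m$, and let $k=\sum k_a\tau_a$ with smooth $k_a$ small in $C^{2,1/2}$. Then $\cD(f+\xi)=\cD(f)+k$ for some $\xi=\sum\mu_bv_b$, where the $v_b$ are smooth and tend to zero in $C^{2,1/2}$ with the $k_a$.
\end{lemma}
\begin{proof}
Let $\delta$ be the symmetrized derivative of $1$-forms and $\Lambda=1-\Delta$. For functions $a$ and $b$, both
$$
\Lambda(da\cdot db)+\delta(\Delta a\,db+\Delta b\,da)\qquad\text{and}\qquad\Lambda(a\,db)+d(a\,\Delta b)
$$
involve at most two derivatives of each factor. Applying $\Lambda^{-1}$, we get
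$$
da\cdot db=\delta B_1(a,b)+B_2(a,b),\qquad a\,db=dB_3(a,b)+B_4(a,b).
$$
By the Schauder estimates the $B_i$ are bounded bilinear operators on $C^{2,1/2}$, and they commute with translations. Insert these formulas into $\ip{d\xi}{d\xi}$ and move the coefficients under $\delta$ by the Leibniz rule. The result is a pair of finite sums
$$
\ip{d\xi}{d\xi}=\delta\Big(\sum Q_i(v)\alpha_i\Big)+\sum Q'_j(v)\beta_j,\qquad\alpha_i\in\cT_1^{2m},\quad\beta_j\in\cT_2^{2m}.
$$
Here $\alpha_i,\beta_j$ are fixed, and $Q_i,Q'_j$ are bounded quadratic operators on $C^{2,1/2}$ which commute with translations. Since
$$
\cD(f+\xi)-\cD(f)=2\delta\ip{\xi}{df}-2\ip{\xi}{D^2f}+\ip{d\xi}{d\xi},
$$
it suffices to solve
$$
2\ip{\xi}{df}=-\sum Q_i(v)\alpha_i,\qquad 2\ip{\xi}{D^2f}=\sum Q'_j(v)\beta_j-\sum k_a\tau_a .
$$
Choose preimages of $(\alpha_i,0)$, $(0,\beta_j)$ and $(0,\tau_a)$ and expand them in the $\mu_b$. The system then follows from an equation
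$$
v=\sum k_aw_a+\sum Q_i(v)w'_i+\sum Q'_j(v)w''_j
$$
with fixed smooth $w_a,w'_i,w''_j$. For small $k_a$ it has a unique small solution, by the contraction principle. The translate $v(\cdot+z)$ solves the equation with translated coefficients, which depend smoothly on $z$. By the implicit function theorem, $z\mapsto v(\cdot+z)$ is a smooth map into $C^{2,1/2}$. So $v$ is smooth.
\end{proof}

Let $u(t,x)$ be a vector-valued function which is a form of degree $m$ in $x$. We say that $u$ is \emph{good at} $t_0$ if every symmetric $2$-tensor in $dt,dx$ of weight exactly $2m$, with coefficients in $\R[x]$, equals $\ip{\xi(x)}{D^2u(t_0,x)}$ for some form $\xi$ of degree $m$. This is a Zariski open condition on the $2$-jet of $u$ with respect to $t$, and adding components to $u$ preserves it.

\begin{lemma}
\label{lemGood}
There is $r=r(n)$ such that, for infinitely many $m$, some $u$ with $r$ components is good at $0$.
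\end{lemma}
\begin{proof}
Let $m=2ne+2$. Take as components the functions $t^jp\varphi^e$, where $j=0,1,2$, and $p$ and $\varphi$ run through the monomials in $x$ of degrees $2$ and $2n$.

Fix $\varphi$ and a complex point $x$ with $\varphi(x)\ne0$. If $p$ is a quadratic form with $D^2(p\varphi^e)(x)=0$, then $p$ vanishes to order three at $x$ by Euler's relation, so $p=0$. Hence the determinant of the square polynomial matrix $p\mapsto\varphi^{2-e}D^2(p\varphi^e)$ vanishes only where $\varphi$ does. Its degree is independent of $e$, so it divides $\varphi^N$ for some $N=N(n)$. By Cramer's rule, the $\R[x]$-module generated by the Hessians of the $p\varphi^e$ contains all $\varphi^{e+N}dx_i\,dx_k$.

Every monomial of degree at least $3n(e+N)$ is divisible by some $\varphi^{e+N}$, and $2m-2\ge3n(e+N)$ for large $e$. So the components with $j=0$ produce all tensors of weight $2m$ which do not involve $dt$. Contracting these once or twice with the Euler field gives all $1$-forms in $dx$, respectively all functions, of weight $2m$. Therefore the components with $j=1,2$ produce the remaining tensors.
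\end{proof}

\begin{proof}[Proof of the theorem]
Assume that $c=q-n>2r$ and $q\ge n(n+5)/2$. Take $m$ as in Lemma \ref{lemGood}, so large that a rigid form $P:\R^{n-1}\to\R^c$ of degree $m$ exists.

We first choose $u(t,x)$ with $c-1$ components, periodic in $t$ and good at every $t$, with $u(0,\cdot)=(P_1,\dots,P_{c-1})$. Good jets are dense and rigidity is open. So, after a small change of $P$, we can take the first $r$ components to be trigonometric polynomials in $t$ which are good at $0$. They fail to be good at finitely many values of $t$ only, and we make the next $r$ components good at these values.

Let $\gamma$ be an embedded closed plane curve of length $2\pi$, parametrized by arc length, with $\gamma(t)=(t,0)$ for $|t|\le\frac12$. Let $\chi(t)$ have support in $|t|<\frac12$, with $\chi(0)=1$. Near $\Sigma$ put
$$
f(t,x)=\big(\gamma(t)+(0,\chi(t)P_c(x)),\ x,\ u(t,x)\big)\in\R^2\times\R^{n-1}\times\R^{c-1}.
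$$
For $\xi=(a\gamma',b,\xi'')$ we have
$$
\ip{\xi}{df}=a\,dt+b\cdot dx+\ip{\xi''}{du},\qquad\ip{\xi}{D^2f}=\ip{\xi''}{D^2u}.
$$
Since $u$ is good everywhere, we can prescribe the second expression in $\cT^{2m}_2$ by the choice of $\xi''$, and then the first in $\cT^{2m}_1$ by the choice of $a$ and $b$. So $f$ is free of weight $m$ near $\Sigma$. By transversality, its germ along $\Sigma$ extends to an embedding of $\T^n$ which is free off $\Sigma$.

The induced metric has the form $dt^2+|dx|^2+\sum k_a\tau_a$. Replace the $k_a$ by nearby trigonometric polynomials. This gives an analytic metric $g$, and Lemma \ref{lemGunther} provides a smooth embedding $\tilde f=f+\xi$ inducing it, where $\xi$ vanishes to order $m$ along $\Sigma$. At the origin $\tilde f$ has a flat point whose type is a form in $x$ close to $P$. By Lemma \ref{lemBasic} this type is rigid. Moreover $D^2\tilde f=O(|x|^{m-2})$ for $|t|<\frac12$, so the curvature of $g$ vanishes to order $2m-4$ along this arc of $\Sigma$. The circle $\Sigma$ is a geodesic of $g$ with arc length $t$.

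Suppose that analytic isometric immersions $f_\nu$ converge to $\tilde f$. A closed analytic immersed curve is not straight on any interval, so there are $t_\nu\to0$ with
$$
\II_\nu(\partial_t,\partial_t)=\partial_t^2f_\nu\neq0\quad\text{at }(t_\nu,0).
$$
But Lemma \ref{lemPersist} applies to the translates $f_\nu(t+t_\nu,x)$, and gives $\II_\nu(t_\nu,0)=0$ for large $\nu$. This is a contradiction.
\end{proof}

The degree of our flat points grows with the codimension, so these theorems concern the $C^\infty$-topology and not a $C^k$-topology with $k$ fixed in advance. The examples are far from generic, and do not conflict with Gromov's conjecture that $\cD$ is open at generic maps for $q>n(n+1)/2$ (\cite{Gr17}, \cite{DeLeo}). Our method does not decide the case of surfaces, where the harmonic forms of a given degree span only a plane. Nor does it decide the case $n=3$ of Theorems \ref{thmMirror} and \ref{thmAnalytic}.

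\begin{thebibliography}{99}

\bibitem{Ca} E.~Calabi, \emph{Minimal immersions of surfaces in Euclidean spheres}, J. Differential Geom. \textbf{1} (1967), 111--125.

\bibitem{DeLeo} R.~De Leo, \emph{Proof of a Gromov conjecture on the infinitesimal invertibility of the metric inducing operators}, arXiv:1711.01709.

\bibitem{dCW} M.~do Carmo and N.~Wallach, \emph{Minimal immersions of spheres into spheres}, Ann. of Math. \textbf{93} (1971), 43--62.

\bibitem{Ef} N.~V. Efimov, \emph{Qualitative problems of the theory of deformation of surfaces}, Uspekhi Mat. Nauk \textbf{3} (1948), no.~2, 47--158.

\bibitem{GJ} R.~Greene and H.~Jacobowitz, \emph{Analytic isometric embeddings}, Ann. of Math. \textbf{93} (1971), 189--204.

\bibitem{PDR} M.~Gromov, \emph{Partial differential relations}, Springer, 1986.

\bibitem{Gr17} M.~Gromov, \emph{Geometric, algebraic, and analytic descendants of Nash isometric embedding theorems}, Bull. Amer. Math. Soc. \textbf{54} (2017), 173--245.

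\bibitem{Gr22} M.~Gromov, \emph{Isometric immersions with controlled curvatures}, arXiv:2212.06122.

\bibitem{GR} M.~Gromov and V.~Rokhlin, \emph{Embeddings and immersions in Riemannian geometry}, Uspekhi Mat. Nauk \textbf{25} (1970), no.~5, 3--62.

\bibitem{Gu1} M.~G\"unther, \emph{On the perturbation problem associated to isometric embeddings of Riemannian manifolds}, Ann. Global Anal. Geom. \textbf{7} (1989), 69--77.

\bibitem{Gu2} M.~G\"unther, \emph{Isometric embeddings of Riemannian manifolds}, Proc. ICM Kyoto 1990, 1137--1143.

\bibitem{HS} H.~Hopf and H.~Schilt, \emph{\"Uber Isometrie und stetige Verbiegung von Fl\"achen}, Math. Ann. \textbf{116} (1939), 58--75.

\bibitem{Nash} J.~Nash, \emph{The imbedding problem for Riemannian manifolds}, Ann. of Math. \textbf{63} (1956), 20--63.

\bibitem{Nash2} J.~Nash, \emph{Analyticity of the solutions of implicit function problems with analytic data}, Ann. of Math. \textbf{84} (1966), 345--355.

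\bibitem{SvS} C.~Sevenheck and D.~van Straten, \emph{Rigid and complete intersection Lagrangian singularities}, Manuscripta Math. \textbf{114} (2004), 197--209.

\end{thebibliography}

\end{document}
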